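\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{op}{Open Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\bfe{\mathbf{e}}
\def\bfh{\mathbf{h}}
\def\bfm{\mathbf{m}}
\def\bfp{\mathbf{p}}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\bfy{\mathbf{y}}
\def\bfb{\boldsymbol{\beta}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\Cc{\mathbb{C}}
\def\Qq{\mathbb{Q}}
\def\Rr{\mathbb{R}}
\def\Tt{\mathbb{T}}
\def\Zz{\mathbb{Z}}
\def\HHH{\mathcal{H}}
\def\LLL{\mathcal{L}}
\def\MMM{\mathcal{M}}
\def\PPP{\mathcal{P}}
\def\UUU{\mathcal{U}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

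\title[Uniformity in every Kronecker direction]
{Time-quantitative uniformity\\ in every Kronecker direction\\ in polycube manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction and the commutator method}\label{sec1}

A line in the torus $\Tt^n=\Rr^n/\Zz^n$ is uniformly distributed exactly when it has a \textit{Kronecker direction}, one whose coordinates are linearly independent over~$\Qq$. For $n=2$, Gutkin \cite{gutkin} and Veech \cite{veech87} showed that this remains true on every translation surface tiled by finitely many unit squares. In higher dimension the singularities are no longer isolated, and the corresponding statement is a question of Beck, Chen and Yang \cite{BCY}.

\begin{op}
In a finite polycube translation $3$-manifold, must every half-infinite geodesic that has a Kronecker direction and avoids the singularities be uniformly distributed?
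\end{op}

They give an affirmative answer for the product of a polysquare surface with a circle, and for coverings of such products that contain a special array of cubes. Their splitting method gives no rate of convergence, and they pose the second problem of finding one.

We solve the second problem. We also solve the first, in every dimension, for a class of manifolds defined by a condition on a finite group. This class contains all the manifolds treated in \cite{BCY} (Theorem~\ref{thm2}), and all but an exponentially small proportion of the coverings of a large torus with any given number of sheets (Theorem~\ref{thm4}). On each of these manifolds we obtain an explicit rate for every Kronecker direction and every starting point (Theorem~\ref{thm1}). The rate is a power saving for almost every direction, and for many of the manifolds also in explicit directions such as $(1,\sqrt2,\sqrt3)$ (Theorem~\ref{thm3}). We do not solve the Open Problem in full. Section~\ref{sec7} contains what we can prove for an arbitrary manifold, and a small example that is not covered.

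Among earlier work, \cite{BCY2} treats almost every direction in rows of cubes with polygonal barriers, \cite{BC} concerns a sequence of special cubic directions, and \cite{BCY3} concerns density. Chevallier and Conze \cite{CC} prove ergodicity of some discontinuous cocycles over rotations of $\Tt^2$ under hypotheses of bad approximability. For power savings on surfaces, see Athreya and Forni \cite{AF}.

Let $n\ge3$. A \textit{finite polycube translation $n$-manifold} $\MMM$ consists of $d$ atomic cubes, labelled $1,\ldots,d$, glued according to permutations $a_1,\ldots,a_n$. A point that leaves the cube $\sigma$ through the face $x_i=1$ enters the cube $a_i\sigma$ through the face $x_i=0$. We assume that $\MMM$ is connected, so that $G=\langle a_1,\ldots,a_n\rangle$ is transitive. An \textit{edge} is a face of codimension~$2$. For $i<j$, the edges orthogonal to $\bfe_i$ and $\bfe_j$ correspond to the cycles of the \textit{edge permutation}
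\[
\kappa_{ij}=a_j^{-1}a_i^{-1}a_ja_i .
\]
A cycle of length $m$ gives an edge with angle $2\pi m$, which is singular if $m>1$. Let $N_{ij}$ be the normal closure of $\kappa_{ij}$ in~$G$, and let $N^{ij}$ be the normal closure of all the other edge permutations. Then $N_{ij}N^{ij}$ is the commutator subgroup~$G'$.

\begin{definition}
A subgroup $K\le G'$ is \textit{complete} if, for all $i<j$ and all $g\in G$, there is $g_1\in gN^{ij}$ with $g_1\kappa_{ij}g_1^{-1}\in K$. The manifold $\MMM$ satisfies the \textit{edge condition} if every complete subgroup has the same orbits on $\{1,\ldots,d\}$ as~$G'$.
\end{definition}

For instance, the edge condition holds as soon as one edge permutation is a $d$-cycle.

Let $\bfv$ be a Kronecker direction of length~$1$. The \textit{discrepancy} is
\[
\Delta(T)=\sup_{\LLL,B}\left\vert\frac{\lambda_1(\{0\le t\le T:\LLL(t)\in B\})}{T}-\frac{\lambda_n(B)}{d}\right\vert ,
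\]
where $\LLL$ runs over all geodesics with velocity $\bfv$ that avoid the singular edges, $B$ runs over all axis-parallel boxes inside an atomic cube, and $\lambda_k$ is $k$-dimensional Lebesgue measure. Write
\[
\psi(x)=\max\{\vert\bfm\cdot\bfv\vert^{-1}:\bfm\in\Zz^n,\ 0<\vert\bfm\vert_\infty\le x\},
\qquad
\Psi(x)=\max\{x^2,\psi(x)\},
\]
and let $\Psi^k$ be the $k$-th iterate of~$\Psi$. We call $\bfv$ \textit{Diophantine} if $\psi$ grows at most polynomially. Except in Sections~\ref{sec6} and~\ref{sec7}, the letters $c$ and $C$ denote positive constants that depend only on $n$, $d$ and $\min_i\vert v_i\vert$.

\begin{theorem}\label{thm1}
Suppose that $\MMM$ satisfies the edge condition, and let $\bfv$ be any Kronecker direction. Then every half-infinite geodesic with direction $\bfv$ that avoids the singular edges is uniformly distributed in~$\MMM$. More precisely,
\[
\Delta(T)\le C\ee^{-ck}\quad\mbox{whenever }T\ge\Psi^k(2).
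\]
In particular, if $\bfv$ is Diophantine, then $\Delta(T)=O((\log T)^{-\gamma})$ for some $\gamma>0$.
\end{theorem}

We now describe the method. Let $\Sigma_{ij}\subset\Rr^n$ be the set of points whose $i$-th and $j$-th coordinates are integers, and let $\Sigma$ be the union of these sets. Consider a path in $\Rr^n\setminus\Sigma$ whose endpoints have no integer coordinate. Its lift to $\MMM$ that starts in the cube $\sigma$ ends in the cube $W\sigma$, where the \textit{holonomy} $W\in G$ is the product, from right to left, of one factor $a_i^{\pm1}$ for each crossing of a hyperplane $x_i\in\Zz$. The holonomy is unchanged by homotopy in $\Rr^n\setminus\Sigma$ and by integer translation. It lies in $G'$ if the path is closed.

We identify $L^2(\MMM)$ with $\HHH=L^2(\Tt^n;\Cc^d)$, and let $G$ act on $\Cc^d$ by permuting coordinates. Straight motion by a vector $\bfh\in\Rr^n$ gives the unitary operator
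\[
V_\bfh F(\bfp)=W([\bfp,\bfp+\bfh])^{-1}F(\bfp+\bfh),
\]
and the geodesic flow gives the group $U_t=V_{t\bfv}$. For $R\ge2$ and $T>0$, put
\[
\omega_{R,T}(F)=\sup_{\vert\bfh\vert\le1/R}\Vert V_\bfh F-F\Vert_2+\sup_{\vert t\vert\le T}\Vert U_tF-F\Vert_2 .
\]

A \textit{route} is a finite sequence $\Gamma=(\bfh_1,\ldots,\bfh_k)$ of vectors, called its steps, and $\bfp+\Gamma$ is the polygonal path that starts at $\bfp$ and takes these steps. The route is \textit{closed} if the steps have sum zero. It is \textit{allowed} if every step either has length at most $1/R$ or equals $t\bfv$ with $\vert t\vert\le T$. For a closed route, the operator $V_{\bfh_1}\cdots V_{\bfh_k}$ is multiplication by $W(\bfp+\Gamma)^{-1}$. The triangle inequality therefore gives, for every closed allowed route with $k$ steps,
\begin{equation}\label{eq1.1}
\int_{\Tt^n}\vert W(\bfp+\Gamma)F(\bfp)-F(\bfp)\vert^2\,\dd\bfp\le k^2\omega_{R,T}(F)^2 .
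\end{equation}

The simplest closed route is a parallelogram $(t\bfv,\bfh,-t\bfv,-\bfh)$, and its operator is the commutator of the flow with a small shift. If the parallelogram meets $\Sigma$ just once, its holonomy is conjugate to an edge permutation or its inverse. An invariant set is almost unchanged by small shifts, so by \eqref{eq1.1} it is almost unchanged by such holonomies. We show that, at suitable scales, enough of these holonomies occur near almost every point, however the different families of edges interact.

Let $Q(R)$ be the least number $Q$ such that every ratio $v_i/v_j$, $i\ne j$, has a convergent with denominator in $[R,Q]$. Put $C_1=6n/\min_i\vert v_i\vert$, and let $\Vert\cdot\Vert$ denote distance to the nearest integer. We call the pair $(R,T)$ \textit{good} if the following two conditions hold.

\smallskip
(G1) We have $T\ge C_1Q(Q(C_1R))$.

(G2) For all $i<j$, every point of $\Tt^{n-2}$ is within distance $1/(8\vert G\vert)$ of a point $(mv_l/v_j)_{l\ne i,j}$, where $m\in\Zz$, $\vert m\vert\le\vert v_j\vert T$ and $\Vert mv_i/v_j\Vert\le1/R$.
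\smallskip

By Kronecker's density theorem, $(R,T)$ is good once $T$ is large in terms of~$R$. The following lemma holds for every $\MMM$, and is proved in Section~\ref{sec3}.

\begin{lemma}\label{lem11}
Suppose that $(R,T)$ is good. Then there is a measurable assignment of a complete subgroup $K(\bfp)$ to almost every $\bfp\in\Tt^n$ such that
\[
\int_{\Tt^n}\max_{g\in K(\bfp)}\vert gF(\bfp)-F(\bfp)\vert^2\,\dd\bfp\le C\omega_{R,T}(F)^2
\quad\mbox{for all }F\in\HHH .
\]
If only \emph{(G1)} is assumed, the same is true with the requirement $g_1\in gN^{ij}$ in the definition of completeness weakened to $g_1\in gN^{ij}\langle a_l:l\ne i,j\rangle$.
\end{lemma}

Let $P$ be the average of the elements of $G'$ acting on $\Cc^d$. This orthogonal projection commutes with $G$, and hence with every $V_\bfh$. Let $\HHH_1=(1-P)\HHH$. Under the edge condition, $P$ is also the average of the elements of $K(\bfp)$. Lemma~\ref{lem11} then gives, for every good pair,
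\begin{equation}\label{eq1.2}
\Vert F\Vert_2\le C_0\,\omega_{R,T}(F)\quad\mbox{for all }F\in\HHH_1,
\end{equation}
where $C_0\ge1$ does not depend on $R$ or~$T$.

Ergodicity follows at once. If $F\in\HHH_1$ is flow invariant, then $\omega_{R,T}(F)$ does not depend on~$T$. It tends to $0$ as $R\to\infty$, because translation is continuous in $L^2$ and $W([\bfp,\bfp+\bfh])$ is trivial outside a set of measure $O(\vert\bfh\vert)$. Hence $F=0$. The remaining space $P\HHH$ consists of functions on a torus. Since $C_0$ is the same at all scales, we can also iterate \eqref{eq1.2} to obtain a rate.

\begin{remark}
The comparison of two nearby orbits separated by one singularity is the basis of the splitting method of \cite{BCY}. It goes back to Veech \cite{veech69} and to the theory of essential values of cocycles \cite{schmidt}. The inequality \eqref{eq1.2} resembles the magnetic Hardy inequality of Laptev and Weidl \cite{LW}. The use of a torus factor to pass from almost every orbit to every orbit is due to Furstenberg \cite{furstenberg}.
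\end{remark}

\section{Edge permutations and the edge condition}\label{sec2}

We call a family of permutations of $s$ objects \textit{incompatible} if there is no integer $k$ with $0<k<s$ such that each of them has an invariant set of size~$k$. Any family that contains an $s$-cycle is incompatible.

We say that $\MMM$ is an \textit{$s$-fold covering} of a polycube manifold $\MMM_0$ if there are $s$ cubes of $\MMM$ over each cube of~$\MMM_0$, and the gluing of $\MMM$ projects to that of~$\MMM_0$. Such a covering is specified by attaching a permutation of the $s$ sheets to each face of~$\MMM_0$. Suppose that a cube $\tau$ of $\MMM_0$ lies in a cycle of length $m$ of the $(i,j)$ edge permutation of~$\MMM_0$. Then $\kappa_{ij}^m$ permutes the $s$ cubes over~$\tau$. We call this the \textit{sheet permutation} of the corresponding edge of~$\MMM_0$. It is well defined up to conjugacy.

\begin{theorem}\label{thm2}
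The manifold $\MMM$ satisfies the edge condition in each of the following cases.

\emph{(i)} The edge permutations are incompatible.

\emph{(ii)} The group $N_{ij}\cap N^{ij}$ is trivial for all $i<j$.

\emph{(iii)} The group $G'$ is nilpotent.

\emph{(iv)} $\MMM$ is a covering of a manifold $\MMM_0$ that satisfies the edge condition, and the sheet permutations of the edges of $\MMM_0$ are incompatible.

\noindent
In cases \emph{(i)} and \emph{(ii)}, the inequality \eqref{eq1.2} holds for every pair that satisfies \emph{(G1)}.
\end{theorem}

\begin{proof}
Let $K$ be complete. In (i) and (ii) we use only the weak form of completeness in Lemma~\ref{lem11}, and this proves the last assertion.

(i) An orbit of $K$ is invariant under a conjugate of each edge permutation, so it has size~$d$.

(ii) The groups $N_{ij}$ and $N^{ij}$ are normal with trivial intersection, so they commute. If $l\ne i,j$, then $a_l$ is central modulo $N^{ij}$, so its commutators with elements of $N_{ij}$ lie in $N_{ij}\cap N^{ij}$. Thus $N^{ij}\langle a_l:l\ne i,j\rangle$ centralizes $\kappa_{ij}$. It follows that $K$ contains every conjugate of every $\kappa_{ij}$, and so $K=G'$.

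(iii) The elements $g\kappa_{ij}g^{-1}$ generate~$G'$. Each is conjugate in $G'$ to an element of~$K$, so $K$ maps onto the abelianization of~$G'$. In a nilpotent group this forces $K=G'$.

(iv) Let $G_0$ be the group of~$\MMM_0$, and let $O$ be an orbit of~$K$. The image of $K$ in $G_0$ is complete, so $O$ projects onto an orbit $O_0$ of~$G_0'$. The set $O$ has the same number $k\ge1$ of cubes over each cube of~$O_0$. Take any cube $\tau$ of $\MMM_0$ and any $i<j$, and choose $g\in G$ with $g\tau\in O_0$. There is $g_1\in gN^{ij}$ with $g_1\kappa_{ij}g_1^{-1}\in K$, and $g_1\tau\in O_0$ because $N^{ij}\le G'$. Then $g_1^{-1}O$ is invariant under $\kappa_{ij}$ and has exactly $k$ cubes over~$\tau$. Hence every sheet permutation has an invariant set of size~$k$, and so $k=s$. Thus $O$ is the full preimage of~$O_0$, and is therefore invariant under~$G'$.
\end{proof}

\begin{example}\label{ex21}
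For the L-solid we have $a_1=(2\,3)$, $a_2=(1\,2)$ and $a_3=1$. Here $\kappa_{12}$ is a $3$-cycle, and (i) applies. If we take $a_3=(1\,3)$ instead, all three edge permutations are $3$-cycles. No direction is integrable any more, but (i) still applies.
\end{example}

\begin{example}\label{ex22}
The product of a polysquare surface with a circle has only one non-trivial edge permutation, so (ii) applies. This covers \cite[Theorems 1--3]{BCY}. More generally, take three polysquare surfaces $\PPP_{12},\PPP_{13},\PPP_{23}$, with $\PPP_{ij}$ parallel to the $x_ix_j$-plane. Let the cubes be the triples of squares, one from each surface. Let $a_i$ act by the gluing in the direction $\bfe_i$ on the two surfaces that contain this direction, and trivially on the third. Then $N_{ij}$ moves only the $\PPP_{ij}$-coordinate, while $N^{ij}$ fixes it. Hence (ii) applies to every connected component.
\end{example}

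\begin{example}\label{ex23}
Consider a connected covering of the torus $\Rr^n/\ell\Zz^n$ in which the permutations attached to the faces lie in a nilpotent group~$A$. Then $G'$ preserves the fibre over each cube and acts on it through~$A$, so (iii) applies. This includes all two-sheeted and all cyclic coverings, with barriers placed arbitrarily on faces of every orientation. Case (iii) also includes every manifold with $d\le3$ or with supersolvable~$G$.
\end{example}

\begin{example}\label{ex24}
The manifolds of \cite[Theorem 4]{BCY} are $s$-fold coverings of a product as in Example~\ref{ex22}. They contain a street of length $s$ next to $s$ streets of length~$1$. The edge between the two rows has an $s$-cycle as its sheet permutation, so (iv) applies. Note that (iv) allows arbitrary permutations on all the other faces.
\end{example}

\section{Proof of Lemma~\ref{lem11}}\label{sec3}

Suppose that $q'<q$ are denominators of consecutive convergents of an irrational number~$\alpha$, with $q\ge3$. Let $\theta'$ and $\theta$ be the differences between $q'\alpha$ and $q\alpha$ and their nearest integers. It is classical that $\theta$ and $\theta'$ have opposite signs, and that
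\begin{equation}\label{eq3.1}
\vert\theta\vert<\vert\theta'\vert<\frac1q,
\qquad
\Vert m\alpha\Vert\ge\vert\theta'\vert>\frac1{2q}\quad\mbox{for }0<m<q .
\end{equation}
The bound $\Vert m\alpha\Vert>1/(2q)$ also holds for smaller denominators~$q$.

\begin{lemma}\label{lem31}
Let $i\ne j$ and $0<\rho\le1/2$. At most $C\rho(S+Q(1/\rho))$ points of $\Zz^2$ lie within distance $2\rho$ of a given segment of length $S$ with direction $(v_i,v_j)$.
\end{lemma}

\begin{proof}
Let $\alpha=v_i/v_j$, and let $q\in[1/\rho,Q(1/\rho)]$ be a denominator of~$\alpha$. For the points $(m_1,m_2)$ in question, $m_1-m_2\alpha$ lies in an interval of length~$C\rho$, and $m_2$ lies in one of at most $C(S/q+1)$ blocks of $q$ consecutive integers. Within a block, the numbers $m_1-m_2\alpha$ differ by at least $1/(2q)$. So each block contributes at most $C\rho q$ points.
\end{proof}

\begin{lemma}\label{lem32}
Let $\bar\bfp\in\Tt^2$. Consider the two loops at $\bar\bfp$ with steps $q(\alpha,1),(-\theta,0)$ and with steps $q'(\alpha,1),(-\theta',0)$. If they avoid~$0$, they generate the fundamental group of $\Tt^2\setminus\{0\}$.
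\end{lemma}

\begin{proof}
The union of the loops consists of the segment $\{\bar\bfp+t(\alpha,1):0\le t\le q\}$ and the horizontal segment from $\bar\bfp+(\theta',0)$ through $\bar\bfp$ to $\bar\bfp+(\theta,0)$. By \eqref{eq3.1}, these segments meet only at $t=0,q',q$. The union is therefore an embedded graph whose fundamental group is freely generated by the two loops. Their homology classes form a basis of $H_1(\Tt^2;\Zz)$, so the complement of the graph is an open disc. This disc contains~$0$, and hence $\Tt^2\setminus\{0\}$ deformation retracts onto the graph.
\end{proof}

We now construct random closed allowed routes for the pair $(i,j)=(1,2)$. The other pairs are treated in the same way. Write
\[
\bfu=\bfv/v_2=(\alpha,1,\beta_3,\ldots,\beta_n),\qquad D=\vert G\vert,\qquad\rho=\frac1{2nR}.
\]
Let $q$ be the least denominator of $\alpha$ with $q\ge Q(C_1R)$. Then $q\ge Q(1/\rho)$ and $q\ge6nR$, while (G1) gives $3q/\vert v_2\vert\le T$. These inequalities ensure that all the routes below are allowed.

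Bars denote projection to the $x_1x_2$-plane, and also reduction to $\bar G=G/N^{12}$. The elements $\bar a_3,\ldots,\bar a_n$ are central in $\bar G$. So the holonomy $W$ of a path from $\bfp$ to $\bfp'$ satisfies
\begin{equation}\label{eq3.2}
\overline W=W_0\prod_{l\ge3}\bar a_l^{\,\lfloor p'_l\rfloor-\lfloor p_l\rfloor},
\end{equation}
where $W_0\in\langle\bar a_1,\bar a_2\rangle$ is the holonomy of the projected path in $\Rr^2\setminus\Zz^2$. We fix a point $\bfp$ outside a null set. By Fubini's theorem, we may assume that almost all the paths below have a well defined holonomy.

\subsection*{Part 1. Approach routes}
Let $X=(q\bfu,-\theta\bfe_1)$ and $X'=(q'\bfu,-\theta'\bfe_1)$. For each integer $m$ as in (G2), let $Y_m=(m\bfu,-\theta_m\bfe_1)$, where $\theta_m$ is the difference between $m\alpha$ and its nearest integer. All these routes project to loops in~$\Tt^2$. By (G2), we can select at most $C$ values of $m$ such that the points $(Dm\beta_l)_{l\ge3}$ come within $1/4$ of every point of $\Rr^{n-2}/D\Zz^{n-2}$ in each coordinate.

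An \textit{approach route} consists of $D$ copies of $Y_m$, for a selected $m$, followed by a word of length at most $D$ in $X$ and~$X'$. There are at most $C$ approach routes, each has at most $C$ steps, and they do not depend on~$\bfp$. For such a route~$\Gamma$, let $\bfy(\Gamma)$ be the sum of its steps. The first two coordinates of $\bfy(\Gamma)$ are integers.

The $D$ copies of $Y_m$ contribute a $D$-th power to $W_0(\bfp+\Gamma)$, and this is trivial. By Lemma~\ref{lem32}, we can therefore choose the word to give $W_0(\bfp+\Gamma)$ any prescribed value in $\langle\bar a_1,\bar a_2\rangle$. We can then choose $m$ to bring the coordinates $y_l(\Gamma)$, $l\ge3$, within $1/4$ of any prescribed values modulo~$D$.

\subsection*{Part 2. A parallelogram that meets one edge}
Let $0<\delta\le1/2$ be a constant to be chosen, and let
\[
\Pi=\{t\bfu+z\bfe_1:0\le t\le\delta q,\ 0\le z\le\delta/q\}.
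\]
Choose $s\in[0,3q]$, $h_1\in[0,3/q]$ and $h_3,\ldots,h_n\in[0,\rho]$ uniformly and independently, and put $\bfh=(h_1,0,h_3,\ldots,h_n)$. Given an approach route $\Gamma$, let $\Gamma^*$ be the closed route that follows~$\Gamma$, takes the steps $\bfh$ and $s\bfu$, goes once round the boundary of~$\Pi$, and then retraces its way back. The parallelogram enclosed by $\bfp+\Gamma^*$ is
\[
\Pi^*=\bfp+\bfy(\Gamma)+\bfh+s\bfu+\Pi .
\]

Give the point $\bar\bfp+t(\alpha,1)+z(1,0)$ the coordinates $(t,z)$. Then $\Zz^2$ becomes a translate of the lattice generated by $(q,-\theta)$ and $(q',-\theta')$. By \eqref{eq3.1}, it has a point $(t^*,z^*)$ in $[q,3q]\times[1/q,3/q]$. The event
\begin{equation}\label{eq3.3}
t^*-\delta q<s<t^*,\qquad z^*-\delta/q<h_1<z^*
\end{equation}
has probability $\delta^2/9$. When it occurs, $\Pi^*$ meets $\Sigma_{12}$ in an interior point, whose $l$-th coordinate for $l\ge3$ is
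\begin{equation}\label{eq3.4}
p_l+y_l(\Gamma)+h_l+t^*\beta_l .
\end{equation}
There is no second intersection with $\Sigma_{12}$. Indeed, two of them would give a non-zero $(m_1,m_2)\in\Zz^2$ with $\vert m_2\vert<q$ and $\vert m_1-m_2\alpha\vert\le1/(2q)$, contrary to \eqref{eq3.1}.

Now fix $s$ and $h_1$, and consider the other families of edges. If $2\le k<l$, the projection of $\Pi^*$ to the $x_kx_l$-plane is a segment, and it misses $\Zz^2$ for almost every~$h_l$. For $l\ge3$, the projection of $\Pi^*$ to the $x_1x_l$-plane is a fixed parallelogram translated by $h_l\bfe_l$. Its sections parallel to $\bfe_l$ have length at most $C\delta/q$. So it covers a given lattice point with probability at most $C\delta/(q\rho)$. The lattice points that it can cover lie within $2\rho$ of a fixed segment of length at most $Cq$ with direction $(v_1,v_l)$. By Lemma~\ref{lem31}, there are at most $C\rho q$ of these. Hence $\Pi^*$ meets $\Sigma_{1l}$ with probability at most~$C\delta$.

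We choose $\delta$ so small that, for all $s$ and $h_1$, the parallelogram $\Pi^*$ misses every family other than $\Sigma_{12}$ with probability at least~$1/2$.

\subsection*{Part 3. The holonomy}
Suppose that \eqref{eq3.3} holds and that $\Pi^*$ misses the other families. Then
\begin{equation}\label{eq3.5}
W(\bfp+\Gamma^*)=W^{-1}\kappa_{12}^{\pm1}W,
\end{equation}
where $W$ is the holonomy of the following path. It starts at $\bfp$, follows $\Gamma$, $\bfh$ and $s\bfu$, and continues inside $\Pi^*$ to a point next to the intersection point, with first two coordinates just below integers. We choose the last part by a fixed rule that involves only its projection to the $x_1x_2$-plane. By \eqref{eq3.2} and \eqref{eq3.4},
\[
\overline W=g_0\,W_0(\bfp+\Gamma)\prod_{l\ge3}\bar a_l^{\,\lfloor p_l+y_l(\Gamma)+h_l+t^*\beta_l\rfloor-\lfloor p_l\rfloor},
\]
where $g_0\in\langle\bar a_1,\bar a_2\rangle$ depends only on $\bar\bfp$, $s$ and~$h_1$. The element $g_0$ is constant on some part of the event \eqref{eq3.3} of probability at least $\delta^2/(9D)$, and we restrict to that part.

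By Part~1, we can choose $\Gamma$ so that $g_0W_0(\bfp+\Gamma)$ is any element of $\langle\bar a_1,\bar a_2\rangle$, and so that each $p_l+y_l(\Gamma)+t^*\beta_l$ is within $1/4$ of any prescribed half-odd-integer modulo~$D$. Since $0\le h_l<1/4$, this prescribes the exponent of $\bar a_l$ modulo~$D$. So, given $g\in G$, there is an approach route for which \eqref{eq3.5} holds with $W^{-1}\in gN^{12}$, with probability at least $\delta^2/(18D)$.

Finally, choose the pair $(i,j)$ and then the approach route uniformly at random. This defines a probability measure $\nu$, independent of~$\bfp$, on closed allowed routes with at most $C$ steps. For a small constant~$c$, let $A(\bfp)$ be the set of elements of $G'$ that occur as the holonomy at $\bfp$ with $\nu$-probability at least~$c$. As $G$ is finite, the previous paragraph shows that $K(\bfp)=\langle A(\bfp)\rangle$ is complete. Integrating \eqref{eq1.1} with respect to $\nu$ gives
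\[
\int_{\Tt^n}\sum_{g\in A(\bfp)}\vert gF(\bfp)-F(\bfp)\vert^2\,\dd\bfp\le C\omega_{R,T}(F)^2 .
\]
Every element of $K(\bfp)$ is a product of at most $D$ elements of $A(\bfp)$, and the first assertion of the lemma follows.

If only (G1) is assumed, we omit the routes~$Y_m$. The same argument then prescribes $\overline W$ up to a factor in $\langle\bar a_3,\ldots,\bar a_n\rangle$. This completes the proof of Lemma~\ref{lem11}.

\section{Extending ergodicity to time-quantitative uniformity}\label{sec4}

We first turn \eqref{eq1.2} into decay in mean square, and then pass to individual geodesics. For $S>0$, let
\[
B_SF=\frac1S\int_0^\infty\ee^{-t/S}U_tF\,\dd t .
\]
If $\mu$ is the spectral measure of $F$, so that $\langle U_tF,F\rangle=\int\ee^{\ii t\xi}\,\dd\mu(\xi)$, then
\begin{equation}\label{eq4.1}
\Vert B_SF\Vert_2^2=\int_\Rr\frac{\dd\mu(\xi)}{1+\xi^2S^2}.
\end{equation}
Let $E(S)$ be the supremum of \eqref{eq4.1} over all $F\in\HHH_1$ such that, for each $\bfh$,
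\begin{equation}\label{eq4.2}
\vert F\vert\le1\quad\mbox{and}\quad\vert V_\bfh F-F\vert\le\vert\bfh\vert\quad\mbox{almost everywhere}.
\end{equation}
The function $E$ is non-increasing and at most~$1$. We also let $Z(r,S)$ be the set of $\bfp\in\Tt^n$ for which the segment $\{\bfp+t\bfv:0\le t\le S\}$ is at distance at most $r$ from~$\Sigma$.

\begin{lemma}\label{lem41}
There is a constant $C_2\ge2$ with the following property. Suppose that the pairs $(R_m,T_m)$, $m=1,\ldots,k$, satisfy \emph{(G1)} and \eqref{eq1.2}, and that $R_{m+1}\ge C_2T_m$ for all $m<k$. Then $E(C_2T_k)\le C\ee^{-ck}$.
\end{lemma}

\begin{proof}
Put $\eta=1/(20C_0)$ and $L=\log(1/\eta)$, and let $0<\delta_1\le1/L$ be a small constant. We show that every pair $(R,T)$ satisfying (G1) and \eqref{eq1.2} also satisfies
\begin{equation}\label{eq4.3}
E(2T/\eta)\le(1-c)E(\delta_1R)+CR^{-2}.
\end{equation}
The lemma then follows by iteration with $C_2=2/(\eta\delta_1)$, since $R_m\ge2^m$. As $E\le1$, we may assume in proving \eqref{eq4.3} that $R$ exceeds a large constant.

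Write $r=1/R$ and $S=\delta_1R$. Let $F\in\HHH_1$ satisfy \eqref{eq4.2}, and put $u=B_SF$. Let $w\in\HHH_1$ be the spectral projection of $u$ to the frequencies $\vert\xi\vert\le\eta/T$, and put $y=\Vert u-w\Vert_2$. Then
\begin{equation}\label{eq4.4}
\Vert U_tw-w\Vert_2\le\eta\Vert u\Vert_2\quad\mbox{for }\vert t\vert\le T .
\end{equation}
We use \eqref{eq1.2} to show that $y$ is a definite proportion of $\Vert u\Vert_2$.

First we show that $w$ has little mass on $Z=Z(2r,LS)$. Fix $\bfp$. If $0\le t\le T$ and $\bfp+t\bfv\in Z$, then the projection of the orbit to some coordinate plane passes within $2r$ of a lattice point at a time in $[t,t+LS]$. We have $LS\le T$ and $Q(R)\le T$, so by Lemma~\ref{lem31} there are at most $CrT$ such lattice points. Each accounts for a set of times $t$ of measure at most $LS+Cr$. Hence the orbit spends a proportion at most $C(L\delta_1+r^2)$ of the time $[0,T]$ in~$Z$. This is at most $\eta^2$ if $\delta_1$ is small and $R$ is large. It follows that
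\[
\frac1T\int_0^T\Vert\chi_ZU_{-t}w\Vert_2^2\,\dd t
=\int_{\Tt^n}\vert w(\bfp)\vert^2\,\frac1T\int_0^T\chi_Z(\bfp+t\bfv)\,\dd t\,\dd\bfp
\le\eta^2\Vert u\Vert_2^2 .
\]
Together with \eqref{eq4.4}, this gives
\begin{equation}\label{eq4.5}
\Vert\chi_Zw\Vert_2\le2\eta\Vert u\Vert_2 .
\end{equation}

Next we consider small shifts. Let $u'$ be obtained by truncating the integral that defines $u$ at $t=LS$. Then $u-u'=\eta U_{LS}u$, so that $\Vert u'-w\Vert_2\le y+\eta\Vert u\Vert_2$. Let $\vert\bfh\vert\le r$. If $\bfp\notin Z(r,LS)$ and $0\le t\le LS$, the parallelogram at $\bfp$ with sides $t\bfv$ and $\bfh$ misses~$\Sigma$, and so $V_\bfh U_tF(\bfp)=U_tV_\bfh F(\bfp)$. By \eqref{eq4.2}, we then have $\vert V_\bfh u'(\bfp)-u'(\bfp)\vert\le r$. If instead $\bfp\in Z(r,LS)$, then both $\bfp$ and $\bfp+\bfh$ lie in~$Z$. Thus
\[
\Vert V_\bfh u'-u'\Vert_2\le r+2\Vert\chi_Zu'\Vert_2 .
\]
Replacing $u'$ by $w$ and using \eqref{eq4.4} and \eqref{eq4.5}, we obtain
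\[
\omega_{R,T}(w)\le4y+9\eta\Vert u\Vert_2+r .
\]
Now $\Vert u\Vert_2\le y+\Vert w\Vert_2$, and so \eqref{eq1.2} yields $\Vert u\Vert_2\le10C_0y+2C_0r$. Therefore
\begin{equation}\label{eq4.6}
y^2\ge\frac{\Vert u\Vert_2^2}{200C_0^2}-r^2 .
\end{equation}

Finally, let $T'=2T/\eta$, and note that $T'\ge2S$. The ratio $(1+\xi^2S^2)/(1+\xi^2T'^2)$ is at most $1$ for all~$\xi$, and at most $1/2$ when $\vert\xi\vert>\eta/T$. By \eqref{eq4.1},
\[
\Vert B_{T'}F\Vert_2^2\le\Vert w\Vert_2^2+\tfrac12y^2=\Vert u\Vert_2^2-\tfrac12y^2 .
\]
Combining this with \eqref{eq4.6} gives \eqref{eq4.3}.
\end{proof}

The error term on the torus is measured by the non-increasing function
\[
\eps(T)=\inf_{x\ge1}\left(\frac1x+\frac{x^n\psi(x)}T\right).
\]
Note that $\eps(T)\ge1/T$. If $\phi$ is a function on $\Tt^n$ with Lipschitz constant~$L$, then for every $\bfp$ we have
\begin{equation}\label{eq4.7}
\left\vert\frac1T\int_0^T\phi(\bfp+t\bfv)\,\dd t-\int_{\Tt^n}\phi\right\vert\le CL\eps(T).
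\end{equation}
Indeed, convolution with a Jackson kernel gives a trigonometric polynomial with frequencies $\vert\bfm\vert_\infty\le x$ that has the same mean as $\phi$ and differs from it by at most $CL/x$. It has at most $Cx^n$ non-constant terms. Each has a coefficient of size at most~$CL$, and hence a time average of size at most $CL\psi(x)/T$.

\begin{lemma}\label{lem42}
For all $S,T\ge1$, we have
\[
\Delta(T)^2\le C\big(E(S)^{1/2}+\eps(S)+S^2\eps(T)\big).
\]
\end{lemma}

\begin{proof}
Let $f$ be a function on $\MMM$ with mean zero and $\vert f\vert\le1$, and with Lipschitz constant at most $1$ in the path metric. Let $F\in\HHH$ correspond to~$f$, and write $A_S=S^{-1}\int_0^SU_t\,\dd t$. Both $F_0=PF$ and $F_1=F-F_0$ satisfy \eqref{eq4.2} after division by~$\sqrt d$. Since $\vert(\ee^{\ii x}-1)/x\vert^2\le5/(1+x^2)$, it follows from \eqref{eq4.1} that $\Vert A_SF_1\Vert_2^2\le5dE(S)$.

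The group $G$ acts on $P\Cc^d$ through the abelian group $G/G'$. For $\bfp\in\Rr^n$, put
\[
\widetilde F_0(\bfp)=a_1^{-\lfloor p_1\rfloor}\cdots a_n^{-\lfloor p_n\rfloor}F_0(\bfp).
\]
This change of variables turns each $V_\bfh$ into ordinary translation by~$\bfh$. So $\widetilde F_0$ agrees almost everywhere with a Lipschitz function that is periodic under $\vert G\vert\Zz^n$. Its mean is the average over $G$ of the vector $\int F$, which is zero because $G$ is transitive and $f$ has mean zero. After rescaling, \eqref{eq4.7} gives $\Vert A_SF_0\Vert_2\le C\eps(S)$. Thus
\begin{equation}\label{eq4.8}
\Vert A_SF\Vert_2\le C(E(S)^{1/2}+\eps(S)).
\end{equation}

For $\bfp\in Z(0,S)$, put $\phi(\bfp)=1$. For other $\bfp$, let $\phi(\bfp)$ be the largest absolute value of the average of $f$ along one of the $d$ geodesic segments of length $S$ that start over~$\bfp$. Put $r=S^{-2}$ and
\[
\phi^+(\bfp)=\sup_{\bfp'}\big(\phi(\bfp')-\vert\bfp-\bfp'\vert/r\big).
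\]
Then $\phi\le\phi^+\le1$, and $\phi^+$ has Lipschitz constant at most $1/r$. If $\bfp\notin Z(r,S)$ and $\vert\bfp'-\bfp\vert\le r$, the segments over $\bfp$ and $\bfp'$ can be paired so that they stay within distance $r$ of each other. Hence $\phi^+\le\phi+r$ outside $Z(r,S)$. This set has measure at most $CrS$, and so
\[
\int_{\Tt^n}\phi^+\le\Vert A_SF\Vert_2+\frac CS .
\]
Let $\LLL$ be any geodesic that avoids the singular edges and starts over~$\bfp$. Then
\[
\left\vert\frac1T\int_0^Tf(\LLL(t))\,\dd t\right\vert\le\frac1T\int_0^T\phi^+(\bfp+t\bfv)\,\dd t+\frac{2S}T\le C\Delta_0
\]
by \eqref{eq4.7} and \eqref{eq4.8}, where $\Delta_0=E(S)^{1/2}+\eps(S)+S^2\eps(T)$.

We may assume that $\Delta_0\le1$. Given a box $B$, apply the last inequality to the function $\min\{\Delta_0^{1/2},\operatorname{dist}(\cdot,\MMM\setminus B)\}$ minus its mean. This shows that $\LLL$ spends a proportion at least $\lambda_n(B)/d-C\Delta_0^{1/2}$ of the time in~$B$. The complement of $B$ is a union of at most $C$ boxes, which gives the corresponding upper bound.
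\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

It remains to find good pairs. The function $\Psi$ is non-decreasing and at least $x^2$. So for each constant $A\ge1$ there is an integer $J=J(A)$ such that
\begin{equation}\label{eq5.1}
Ax^A\psi(Ax^A)\le\Psi^J(x)\quad\mbox{for all }x\ge2 .
\end{equation}
To see this, choose $J$ so that $y=\Psi^{J-2}(x)$ is at least $Ax^A$, and note that $y\psi(y)\le\Psi(y)^2\le\Psi(\Psi(y))$. After increasing $J(A)$, we deduce that also
\begin{equation}\label{eq5.2}
\eps(\Psi^J(x))\le x^{-A}\quad\mbox{for all }x\ge2 .
\end{equation}

Suppose that $q'<R\le q$ are consecutive denominators of $v_i/v_j$. The convergent with denominator $q'$ gives a non-zero integer vector $\bfm$ with $\vert\bfm\vert_\infty\le CR$ and $\vert\bfm\cdot\bfv\vert\le1/q$. Hence $Q(R)\le\psi(CR)$. By \eqref{eq5.1}, the pair $(R,\Psi^J(R))$ satisfies (G1) if $J$ is a sufficiently large constant.

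For (G2), let $\rho=c/R$ with $c$ small, and apply \eqref{eq4.7} to the functions $\max\{0,\rho-\vert\bfp-\bfp_0\vert\}$. By \eqref{eq5.2}, with $J$ large, the segment $\{t\bfv:0\le t\le\Psi^J(R)/2\}$ comes within $\rho$ of every point $\bfp_0\in\Tt^n$. Take $\bfp_0$ with $i$-th and $j$-th coordinates zero and the others arbitrary. A change in $t$ of at most $C\rho$ makes $tv_j$ an integer~$m$, and this integer meets the requirements of (G2).

Thus there is a constant $J$ such that $(R,\Psi^J(R))$ is good for all $R\ge2$. Choose a constant $J'>J$ with $\Psi^{J'}(R)\ge C_2\Psi^J(R)$ for all $R\ge2$. We apply Lemma~\ref{lem41} to $R_m=\Psi^{mJ'}(2)$ and $T_m=\Psi^J(R_m)$, and obtain
\[
E(\Psi^k(2))\le C\ee^{-ck}\quad\mbox{for all }k\ge0 .
\]

Now let $J_1$ be the integer in \eqref{eq5.2} for $A=3$. We may assume that $k\ge2J_1$. Let $T\ge\Psi^k(2)$ and $S=\Psi^{k-J_1}(2)$. Then $S^2\eps(T)\le1/S$ and $\eps(S)\le1/\Psi^{k-2J_1}(2)$, and both are at most $C2^{-k}$. Lemma~\ref{lem42} gives $\Delta(T)\le C\ee^{-ck}$.

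Since $\Psi^k(2)$ is finite for every~$k$, we have $\Delta(T)\to0$, and uniform distribution follows. If $\bfv$ is Diophantine, then $\log\log\Psi^k(2)=O(k)$, which gives the last assertion. This completes the proof of Theorem~\ref{thm1}.

\section{A stronger result}\label{sec6}

The argument of Section~\ref{sec5} gains a constant factor each time $T$ is replaced by $\Psi^{J'}(T)$. For most directions, it suffices to multiply $T$ by a constant. In this section, the constants may depend on~$\bfv$.

\begin{theorem}\label{thm3}
There are $C,\gamma>0$ such that $\Delta(T)\le CT^{-\gamma}$ for all $T\ge1$, in each of the following situations.

\emph{(a)} The manifold $\MMM$ satisfies the edge condition, and $\bfv$ belongs to a set of directions of full measure that does not depend on~$\MMM$.

\emph{(b)} The manifold $\MMM$ is as in Theorem~\ref{thm2}\,\emph{(i)} or \emph{(ii)}, the direction $\bfv$ is Diophantine, and every ratio $v_i/v_j$, $i\ne j$, has bounded partial quotients.
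\end{theorem}

The direction $(1,\sqrt2,\sqrt3)$ satisfies the hypotheses of (b). Its ratios are quadratic irrationals, and it is Diophantine by Liouville's inequality. So in this direction we have a power saving for every geodesic in the L-solid, and in the product of any polysquare surface with a circle.

\begin{proof}
Almost every direction is Diophantine, by the Borel--Cantelli lemma. So in both cases we may assume that $\eps(T)\le CT^{-c}$. By Lemma~\ref{lem42}, with $S$ a small power of~$T$, it is enough to prove that $E(S)\le CS^{-c}$.

For this, it suffices to find a constant $B$ such that $(R,BR)$ satisfies (G1) and \eqref{eq1.2} for a set of $R$ of positive lower logarithmic density. Indeed, for large $S$ we can then select at least $c\log S$ such values below $S/(BC_2)$, with consecutive ratios at least $BC_2$, and apply Lemma~\ref{lem41}.

In case (b), we have $Q(R)\le CR$. So $(R,BR)$ satisfies (G1) for all $R\ge2$ if $B$ is large, and \eqref{eq1.2} follows from the last assertion of Theorem~\ref{thm2}.

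In case (a), fix $i\ne j$. Let $q_k$ and $b_k$ be the denominators and partial quotients of $v_i/v_j$, and let $\bfb=(v_l/v_j)_{l\ne i,j}$. We use two classical facts, valid for almost every~$\bfv$. By the ergodic theorem for the Gauss map,
\begin{equation}\label{eq6.1}
\sum_{k\le N}\log^2(1+b_k)\le CN\quad\mbox{for all }N\ge1 .
\end{equation}
Also, the sequence $q_k\bfb$ is uniformly distributed in $\Tt^{n-2}$. This follows from Fubini's theorem, Weyl's criterion, and Weyl's theorem \cite[Chapter 1, Theorem 4.1]{KN} that, for any sequence of distinct integers $m_k$, the sequence $m_kx$ is uniformly distributed modulo $1$ for almost every real~$x$.

For an integer $J\ge2$, let $\UUU_J$ be the set of $\bfy\in\Tt^{n-2}$ such that the open balls of radius $1/(8\vert G\vert)$ about $\bfy,2\bfy,\ldots,J\bfy$ cover the torus. These sets are open and increasing, and their measure tends to $1$ by Kronecker's theorem. Call $k$ \textit{bad} if $b_k>J$ or $q_k\bfb\notin\UUU_J$. By the two facts above, the upper density of the bad indices tends to $0$ as $J\to\infty$.

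Call a real number $x\ge2$ \textit{exceptional} if, for some $i\ne j$, it lies in an interval $(q_{k-1},q_k]$ with $k$ bad. This interval has logarithmic length at most $\log(1+b_k)$, and $k\le C\log x$. By \eqref{eq6.1} and the Cauchy--Schwarz inequality, the upper logarithmic density of the exceptional numbers also tends to $0$ as $J\to\infty$. Fix $J$ so that it is less than $1/6$.

For a set of $R$ of lower logarithmic density at least $1/2$, none of the numbers $C_1R$, $(J+1)C_1R$ and $JR$ is exceptional. For such $R$, the first two give
\[
Q(Q(C_1R))\le(J+1)^2C_1R .
\]
The third gives, for each $i\ne j$, a denominator $q\in[JR,J(J+1)R]$ of $v_i/v_j$ with $q\bfb\in\UUU_J$. The integers $m=q,2q,\ldots,Jq$ satisfy $\Vert mv_i/v_j\Vert\le J/q\le1/R$, and the points $m\bfb$ are as dense as (G2) requires. Hence $(R,BR)$ is good for $B=C_1^2(J+1)^3$. This completes the proof.
\end{proof}

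\section{Kronecker--Weyl polycube translation manifolds}\label{sec7}

Following \cite{BCY}, we call $\MMM$ \textit{Kronecker--Weyl} if all its half-infinite geodesics that have Kronecker directions and avoid the singular edges are uniformly distributed. We first show that this property is typical among the coverings of a large torus.

\begin{theorem}\label{thm4}
Let $\ell\ge2$ and $s\ge1$ be integers. Form an $s$-fold covering of the torus $\Rr^n/\ell\Zz^n$ by attaching independent uniformly random permutations of the sheets to its $n\ell^n$ faces. With probability at least $1-2\ee^{-c\ell^n}$, where $c>0$ is an absolute constant, this covering is connected and satisfies the edge condition, and is therefore Kronecker--Weyl.
\end{theorem}

\begin{proof}
Consider the edges that lie in the sets $x_1=m_1$, $x_2=m_2$, where $m_1$ and $m_2$ are even integers in $[0,\ell-2]$. There are $\lfloor\ell/2\rfloor^2\ell^{n-2}\ge\ell^n/9$ of them. Each lies on four distinct faces, and no two of them share a face. Their sheet permutations are therefore independent and uniformly distributed.

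Pemantle, Peres and Rivin \cite{PPR} prove that there is an absolute constant $b>0$ such that, for every~$s$, four independent uniformly random permutations of $s$ objects are incompatible with probability at least~$b$. See also \cite{EFG}. We may take $b\le1/2$. The sheet permutations then fail to be incompatible with probability at most $(1-b)^{\lfloor\ell^n/36\rfloor}\le2\ee^{-c\ell^n}$.

Suppose that they are incompatible. A connected component of the covering has the same number $k\ge1$ of cubes over each cube of the torus, and so gives each sheet permutation an invariant set of size~$k$. Hence the covering is connected. The torus satisfies the edge condition trivially, and Theorem~\ref{thm2}\,(iv) applies.
\end{proof}

\begin{remark}
Any polycube manifold can be made Kronecker--Weyl by an arbitrarily small regluing. After subdivision, it is a $d$-fold covering of a torus with $\ell^n$ cubes. Attach a $d$-cycle to one small face adjacent to an edge in the interior of the original cubes. Then Theorem~\ref{thm2}\,(iv) applies.
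\end{remark}

For a manifold that fails the edge condition, Lemma~\ref{lem11} still restricts the possible invariant sets.

\begin{theorem}\label{thm5}
Let $\MMM$ be any finite polycube translation $n$-manifold, and let $\bfv$ be any Kronecker direction. Then the flow has finitely many ergodic components, and their volumes $k_1,\ldots,k_r$ are integers. For all $i<j$, the cycles of $\kappa_{ij}$ can be divided into $r$ classes of total lengths $k_1,\ldots,k_r$. In particular, $r$ is at most the number of cycles of any edge permutation.
\end{theorem}

\begin{proof}
For an invariant set, the number of its points over $\bfp$ is invariant under the flow on $\Tt^n$. It is therefore constant almost everywhere, and equal to the volume of the set. So there are at most $d$ ergodic components.

Let $F\in\HHH$ correspond to the function that takes the value $m$ on the $m$-th component. As in Section~\ref{sec1}, the quantity $\omega_{R,T}(F)$ does not depend on~$T$, and tends to $0$ as $R\to\infty$. By Lemma~\ref{lem11}, there is a set of $\bfp$ of positive measure on which $\vert gF(\bfp)-F(\bfp)\vert<1$ for all $g\in K(\bfp)$. As the coordinates of $F(\bfp)$ are integers, $K(\bfp)$ then fixes $F(\bfp)$. Thus a conjugate of each $\kappa_{ij}$ preserves a partition of $\{1,\ldots,d\}$ into sets of sizes $k_1,\ldots,k_r$.
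\end{proof}

\begin{example}\label{ex71}
Every manifold with at most three cubes satisfies the edge condition, but the condition can fail for four. Take one cube with a further cube attached in each of the three coordinate directions, so that $a_i=(i\;4)$ for $i=1,2,3$. The edge permutations are $3$-cycles, and $G'=N^{ij}=A_4$. The group generated by a single $3$-cycle is complete but not transitive. By Theorem~\ref{thm5}, a Kronecker direction that is not ergodic would have exactly two ergodic components, of volumes $1$ and~$3$. We are unable to exclude this.
\end{example}

The randomness in Theorem~\ref{thm4} supplies many independent edges. Three random permutations of a large set are incompatible with probability tending to $0$, by \cite{EFG}, so we do not expect the edge condition to hold for a uniformly random triple $(a_1,a_2,a_3)$. For such manifolds, and for that of Example~\ref{ex71}, we leave the Open Problem unresolved.

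\end{document}
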